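\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\SE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\title[An integral test for exponentially affine martingales]{An integral test for the martingale property of exponentially affine processes}
\author{Claude}
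\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative exponential local martingales driven by an affine process on an arbitrary closed convex state space. The known characterizations of the true martingale property require uniqueness for a non-Lipschitz system of Riccati equations. We replace this condition by an explicit necessary and sufficient integral test for the leading eigenvalues of truncated mean matrices, which applies to each initial state separately. The same test characterizes conservativeness of multitype continuous-state branching processes with any finite number of types.
\end{abstract}
\maketitle

\section{Introduction}
When is a nonnegative local martingale $M$ of exponential form a true martingale? The answer determines whether $M$ can be used for a change of measure and, in financial models, whether an asset price has a bubble.

In general, the question amounts to non-explosion under an auxiliary measure \cite{Fo}. For one-dimensional diffusions this leads to integral tests in terms of the coefficients, see \cite{MU}. Recent results for multidimensional diffusions can be found in \cite{BX}.

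For affine processes with jumps on $\R_+^m\times\R^{d-m}$, as characterized in \cite{DFS}, sufficient moment conditions were given in \cite{KMK}, and one-factor models were settled in \cite{KR}. Mayerhofer, Muhle-Karbe and Smirnov \cite[Theorem 4.4]{MMS} then showed that a nonnegative local martingale $\SE(X^i)$ is a martingale for all initial states if and only if a certain $m$-dimensional Riccati system has no nontrivial solution starting at zero. Keller-Ressel and Mayerhofer \cite[Section 3.2]{KM} obtained a Riccati criterion for ordinary exponentials on general convex state spaces.

These results do not say how to decide whether such a solution exists. For $m=1$ one can use Osgood's criterion, which is Grey's test \cite{Gr} for conservativeness of a continuous-state branching process. Its extension to $m>1$ is stated as an open question by Chaumont and Marolleau \cite[Section 2.1]{CM}. The closest work is that of Chaumont and Lamoureux \cite{CL}. They give necessary conditions, sufficient conditions, and a characterization for two types which cannot regenerate themselves, and they describe the general problem as unsolved.

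In this article we solve it. On $\R_+^m\times\R^{d-m}$ the answer is as follows. Let $\beta_j^k$ and $\kappa_j$ be the drift and jump parameters, and consider the matrix
\[
\beta_j^k(r)=\beta_j^k+\int_1^r\kappa_j(\xi_k>z)\,dz,\qquad 1\le j,k\le m .
\]
A process without killing is conservative if and only if the leading eigenvalue $\lambda_S(r)$ of each irreducible diagonal block $S$ of this matrix satisfies
\[
\int_1^\infty\frac{dr}{r\,(1\vee\lambda_S(r))}=\infty .
\]
Applied to the Girsanov-transformed parameters, this test decides the martingale property. Our main result, Theorem \ref{t:main}, establishes it on every closed convex state space, with faces of a cone in place of blocks. It also identifies the initial states for which $M$ is a martingale. No moment, irreducibility or regular variation hypothesis is added.

Section \ref{s:aff} introduces affine processes and the structure of their Riccati equations. Section \ref{s:cons} contains the integral test and the characterization of conservativeness. Section \ref{s:mart} treats the martingale property. The comparison results that we need are collected in Appendix \ref{s:app}.

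\section{Affine processes}\label{s:aff}
We use the semimartingale terminology of \cite{JS}. Let $D\subset\R^d$ be closed and convex with nonempty interior, and let $D_\infty=\{\xi: D+\xi\subset D\}$ be its recession cone. We fix the truncation function $h$ with $h_k(\xi)=(-1)\vee\xi_k\wedge1$ and put $U=[-1,1]^d$.

An \emph{affine triplet} is a map $x\mapsto(b(x),a(x),\kappa(x,d\xi))$ from $D$ to the L\'evy--Khintchine triplets on $\R^d$ which preserves convex combinations. We call $(X,\PP_x)_{x\in D}$ an \emph{affine process} if, under each $\PP_x$, $X$ is a $D$-valued semimartingale with $X_0=x$ whose differential characteristics relative to $h$ are $(b,a,\kappa)(X_-)$, for a fixed affine triplet. This includes the conservative affine Markov processes of \cite{DFS,CFMT,KM}.

\begin{definition}
An affine triplet is \emph{admissible} if the following holds for all $x\in D$.
\begin{itemize}
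\item[(A1)] $\kappa(x,\cdot)$ is carried by $D_\infty$.
\item[(A2)] If an affine function $g$ attains its minimum over $D$ at $x$, then $a(x)\nabla g=0$, the function $\ip{\nabla g}{h}$ is $\kappa(x,\cdot)$-integrable, and
\[
\int\ip{\nabla g}{h(\xi)}\,\kappa(x,d\xi)\le\ip{\nabla g}{b(x)}.
\]
\end{itemize}
\end{definition}

Let $C$ be the cone of affine functions that are nonnegative on $D$. For $f\in C$ we have $\ip{\nabla f}{\xi}\ge0$ on $D_\infty$. Under (A1) we can therefore define an affine function $F(f)$ by
\begin{equation}\label{e:F}
\begin{split}
F(f)(x)={}&\ip{\nabla f}{b(x)}-\tfrac12\ip{\nabla f}{a(x)\nabla f}\\
&+\int\big(1-e^{-\ip{\nabla f}{\xi}}-\ip{\nabla f}{h(\xi)}\big)\kappa(x,d\xi).
\end{split}
\end{equation}
Up to sign, $\dot v=F(v)$ is the generalized Riccati system. The next two lemmas are well known for special state spaces, cf.\ \cite{DFS,CFMT}. We include proofs for general $D$.

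\begin{lemma}\label{l:adm}
The triplet of an affine process is admissible. Moreover, for every $C^1$ curve $(f_t)$ in $C$, the process
\begin{equation}\label{e:ito}
e^{-f_t(X_t)}+\int_0^te^{-f_s(X_s)}\big(\dot f_s+F(f_s)\big)(X_s)\,ds
\end{equation}
is a local martingale.
\end{lemma}

\begin{proof}
Let $O$ be an open ball such that $x+\overline O$ does not meet $D$. Until it leaves a small neighbourhood of $x$, the process has no jump in $O$. Hence $\PP_x$-a.s.\ $\kappa(X_{t-},O)=0$ for almost all small $t$, and $\kappa(x,O)=0$ by continuity. Thus $x+\xi\in D$ for $\kappa(x,\cdot)$-almost all $\xi$.

An interior point $x'$ is a convex combination of $x$, with positive weight, and another point of $D$. Therefore $\kappa(x,\cdot)\ll\kappa(x',\cdot)$. Letting $x'$ run through a countable dense set, we obtain (A1). It\^o's formula now gives \eqref{e:ito}.

For (A2), we may assume $g(x)=0$. Let $s>0$. If $F(sg)(x)<0$, then
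\[
1-e^{-sg(X_t)}-\int_0^te^{-sg(X_u)}F(sg)(X_u)\,du
\]
is a local $\PP_x$-martingale which starts at zero and is strictly positive for $0<t\le\tau$, for some stopping time $\tau>0$. This is impossible, so $F(sg)(x)/s\ge0$. As $s\uparrow\infty$, the integrand in $F(sg)(x)/s$ decreases to $-\ip{\nabla g}{h}$, and (A2) follows by monotone convergence.
\end{proof}

We now isolate the properties of $F$ that matter. Let $E$ be a finite-dimensional normed space and $C\subset E$ a \emph{proper cone}, that is, a closed convex cone with nonempty interior which contains no line. Let $K\subset E^*$ be its dual cone. The orders induced by $C$ and $K$ are both written $\preceq$. A map $H:C\to E$ is \emph{quasimonotone increasing} (qmi) if $\ip{y}{H(v)}\le\ip{y}{H(v')}$ whenever $v\preceq v'$, $y\in K$ and $\ip yv=\ip y{v'}$. The letter $c$ denotes positive constants that may change from line to line.

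\begin{definition}\label{d:mech}
A \emph{mechanism} on $C$ is a map
\[
F(v)=H(v)+\int_K\big(1-e^{-\ip\xi v}\big)\mu(d\xi),\qquad v\in C,
\]
where $\mu$ is a finite $C$-valued Borel measure on $K$, the map $H:C\to E$ is locally Lipschitz and qmi, and there is a linear map $B:E\to E$ with
\[
H(v)\preceq Bv,\qquad |Bv-H(v)|\le c|v|^2,\qquad v\in C.
\]
For $y\in K$ we write $\mu_y$ for the positive measure $\ip y{\mu(\cdot)}$.
\end{definition}

\begin{lemma}\label{l:mech}
For an admissible triplet, \eqref{e:F} is a mechanism on the cone $C$ of affine functions nonnegative on $D$, in the space $E=C-C$. Its data are
\begin{equation}\label{e:data}
Bf(x)=\Big\langle\nabla f,\,b(x)-\int_{U^c}h(\xi)\kappa(x,d\xi)\Big\rangle,\qquad \mu(d\xi)(x)=1_{U^c}(\xi)\kappa(x,d\xi),
\end{equation}
where $\xi\in D_\infty$ acts on $E$ by $f\mapsto\ip{\nabla f}\xi$.
\end{lemma}

\begin{proof}
The cone $C$ contains no line because $D$ has interior points. On the space $\mathcal A$ of all affine functions, define the smooth map
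\[
H(f)=Bf-\tfrac12\ip{\nabla f}{a(\cdot)\nabla f}-\int_U\big(e^{-\ip{\nabla f}\xi}-1+\ip{\nabla f}\xi\big)\kappa(\cdot,d\xi).
\]
Then $F$ has the required form, and $Bf-H(f)$ lies in $C$ and has norm at most $c|f|^2$ for $f\in C$. It remains to show that $H$ is qmi and maps $C$ into $E$.

Fix $f\in C$ and put $\Delta(g)=H(f+g)-H(f)$. If $g\in\mathcal A$ attains its minimum over $D$ at $x$, then $\ip{\nabla g}\xi\ge0$ on $D_\infty$, and (A2) yields
\begin{equation}\label{e:max}
\Delta(g)(x)=\ip{\nabla g}{b(x)}-\int\ip{\nabla g}{h}\,d\kappa(x,\cdot)+\int_Ue^{-\ip{\nabla f}\xi}\big(1-e^{-\ip{\nabla g}\xi}\big)\kappa(x,d\xi)\ge0.
\end{equation}
Next, let $g\in C$ and $\xi\in D_\infty$ satisfy $\ip{\nabla g}\xi=0$. Choose $x_0\in D$, put $x_n=x_0+n\xi$, and let $z_n$ minimize $g(z)+|z-x_n|^2/n$ over $D$. Then $|z_n-x_n|^2\le ng(x_0)$, and $g_n(z)=g(z)+2\ip{z_n-x_n}z/n$ attains its minimum over $D$ at $z_n$. Since $g_n\to g$ and $z_n/n\to\xi$, we obtain from \eqref{e:max} that
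\[
\ip{\nabla\Delta(g)}\xi=\lim_n\Delta(g_n)(z_n)/n\ge0 .
\]
The dual cone of $C$ in $\mathcal A^*$ consists of the nonnegative multiples of evaluations at points of $D$ and of the functionals given by $\xi\in D_\infty$, see \cite[Theorem 8.2]{Ro}. We have thus shown that $y(\Delta(g))\ge0$ for all $y$ in this dual cone and all $g\in C$ with $y(g)=0$. If $y$ annihilates $E$, we may apply this to $\pm y$ with $f=0$. Hence $H(C)\subset E$, so $BE\subset E$, and $H$ is qmi.
\end{proof}

\section{Conservative affine processes}\label{s:cons}
Let $F$ be a mechanism and fix an interior point $w$ of $C$. Solutions of
\begin{equation}\label{e:ode}
\dot v=F(v)
\end{equation}
are always understood to be $C$-valued. By Lemma \ref{l:flow}, there is a largest solution $\Psi_t(v)$ for each initial value $v$. We put $\bar v(t)=\Psi_t(0)$. The aim of this section is to find the face of $C$ in which $\bar v$ lives, and in particular to decide whether $\bar v=0$.

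The argument has three steps. We first show that the Perron eigenvector of a truncated mean operator is not too close to the boundary of the cone. With this bound we estimate, from both sides, the time that a solution needs to grow from size $r^{-3/2}$ to size $r^{-1}$. It is of order $\log r$ divided by the Perron eigenvalue. Summing these times gives the test in the irreducible case, and an induction on the dimension gives the general result.

Recall that a \emph{face} of $K$ is a convex subcone $G$ such that $0\preceq y'\preceq y\in G$ implies $y'\in G$. It satisfies $K\cap\spn G=G$ and is a proper cone in its span. We write $G^\perp\subset E$ for its annihilator.

A \emph{cutoff} is a family of Borel maps $\xi\mapsto\xi^{(r)}$ on $K$, increasing in $r\ge1$, such that
\[
(1\wedge r/|\xi|)\,\xi\preceq\xi^{(r)}\preceq\xi,\qquad|\xi^{(r)}|\le cr.
\]
One can always take $\xi^{(r)}=(1\wedge r/|\xi|)\xi$. On an orthant with the maximum norm one can also take $\xi^{(r)}=(\xi_k\wedge r)_k$. Given a cutoff, the \emph{truncated mean operator} on $E^*$ is
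\[
A(r)y=B^*y+\int_K\xi^{(r)}\mu_y(d\xi).
\]

\begin{definition}\label{d:expl}
A face $G$ of $K$ is \emph{invariant} if $B^*G\subset\spn G$ and $\mu_y$ is carried by $G$ for all $y\in G$. It is \emph{minimal} if it is minimal among the nonzero invariant faces. For such a face, let $\lambda_G(r)$ be the largest real part of an eigenvalue of $A(r)$ on $\spn G$, and put $\Lambda_G=1\vee\lambda_G$. The minimal face $G$ is \emph{explosive} if
\begin{equation}\label{e:test}
\int_1^\infty\frac{dr}{r\,\Lambda_G(r)}<\infty .
\end{equation}
\end{definition}

The cone $K$ is invariant, and every nonzero invariant face contains a minimal one. By Lemma \ref{l:flow}, $e^{tB^*}$ preserves $K$. So do $A(r)-B^*$ and $A(r')-A(r)$ for $r\le r'$. The Lie product formula therefore gives
\begin{equation}\label{e:dom}
0\preceq e^{tB^*}y\preceq e^{tA(r)}y\preceq e^{tA(r')}y,\qquad y\in K,\ t\ge0,\ r\le r'.
\end{equation}
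These semigroups preserve every invariant face. For a minimal face $G$ and $y$ in its relative interior, $\lambda_G(r)=\lim_{t\to\infty}t^{-1}\log|e^{tA(r)}y|$. Hence $\Lambda_G$ is nondecreasing. Clearly $\Lambda_G(r)\le cr$.

\begin{lemma}\label{l:perron}
Let $G$ be an invariant face.
\begin{enumerate}
\item If $\ell$ is a linear functional on $\spn G$ which is nonnegative on $G$, then
\[
G_\ell=\{y\in G:\ell(e^{tA(1)}y)=0\text{ for all }t\ge0\}
\]
is an invariant face.
\item Suppose that $G$ is minimal and of dimension $k$, and fix $y_0$ in its relative interior. There are unit vectors $y_r\in G$ with $A(r)y_r=\lambda_G(r)y_r$ and
\begin{equation}\label{e:perron}
c^{-1}\Lambda_G(r)^{-k}y_0\preceq y_r\preceq c\,y_0,\qquad r\ge1 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $G_\ell$ is a face. It is preserved by $e^{tA(1)}$ and hence, by \eqref{e:dom}, by $e^{tB^*}$. So for $y\in G_\ell$, both $B^*y$ and $A(1)y$ lie in $\spn G_\ell$. It follows that
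\[
\int_G\ell\big(e^{tA(1)}\xi^{(1)}\big)\mu_y(d\xi)=0,\qquad t\ge0 .
\]
The integrand is nonnegative and continuous in $t$. Thus $\xi^{(1)}\in G_\ell$, and therefore $\xi\in G_\ell$, for $\mu_y$-almost all $\xi$.

(ii) The eigenvector exists by Lemma \ref{l:SV}, and the upper bound is clear. Let $y\in G$ and a functional $\ell$ as in (i) both have norm one, and put $\varphi(t)=\ell(e^{tA(1)}y)\ge0$. Since $G_\ell\ne G$, minimality gives $G_\ell=\{0\}$, so $\varphi$ is not identically zero. By the Cayley--Hamilton theorem, $\varphi(0),\dots,\varphi^{(k-1)}(0)$ do not all vanish. By compactness, the largest of their absolute values is bounded below uniformly in $y$ and $\ell$.

Taylor's formula and the equivalence of norms on polynomials of degree less than $k$ now yield
\[
\max_{[0,t]}\varphi\ge c^{-1}t^{k-1}-ct^k\ge t^k,\qquad 0<t\le t_0,
\]
with $t_0\le1$ independent of $y$ and $\ell$. For $y=y_r$, \eqref{e:dom} gives $\varphi(s)\le e^{s\Lambda_G(r)}\ell(y_r)$. Taking $t=t_0/\Lambda_G(r)$, we find $\ell(y_r)\ge c^{-1}\Lambda_G(r)^{-k}\ell(y_0)$. As $\ell$ was arbitrary, this is the lower bound.
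\end{proof}

The following proposition is the core of the paper. It also shows that \eqref{e:test} does not depend on the cutoff.

\begin{proposition}\label{p:key}
Let $G$ be a minimal face.
\begin{enumerate}
\item If $G$ is not explosive, then $\bar v(t)\in G^\perp$ for all $t\ge0$.
\item If $G$ is explosive, then $\bar v(t)\notin G^\perp$ for all $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{l:perron}(ii), drop the index $G$, and put $q(v)=\ip{y_0}v$. A vector $v\in C$ belongs to $G^\perp$ if and only if $q(v)=0$. Let $r_n=\exp((3/2)^n)$. Since $\Lambda$ is nondecreasing, \eqref{e:test} is equivalent to
\begin{equation}\label{e:sum}
\sum_n\frac{\log r_n}{\Lambda(r_n)}<\infty .
\end{equation}
All constants below are independent of $r$ and $n$.

(i) Suppose that $q(\bar v(T))>0$ for some $T$. We show \eqref{e:sum}. For $|\xi|>r$ we have $\ip{\xi^{(r)}}w\ge r/c$, so
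\[
\mu_{y_r}(|\xi|>r)\le\frac cr\,\ip{(A(r)-B^*)y_r}w\le\frac{c\Lambda(r)}r .
\]
Moreover, $1-e^{-\ip\xi v}\le\ip{\xi^{(r)}}v+1_{\{|\xi|>r\}}$ and $H(v)\preceq Bv$. Hence $z=\ip{y_r}{\bar v}$ satisfies
\[
\dot z\le\Lambda(r)(z+c/r).
\]
For large $n$, let $t_n\le T$ be the first time at which $q(\bar v)=1/r_n$. Take $r=r_n$, so that $1/r_{n-1}=r^{-2/3}$. Gronwall's lemma and \eqref{e:perron} give
\[
c^{-1}\Lambda(r)^{-k}r^{-2/3}\le z(t_{n-1})\le cr^{-1}e^{\Lambda(r)(t_{n-1}-t_n)} .
\]
If $n$ is large and $\Lambda(r)\le(\log r)^2$, this implies $\Lambda(r)(t_{n-1}-t_n)\ge\frac14\log r$. If $\Lambda(r)>(\log r)^2$, then $\log r/\Lambda(r)\le(2/3)^n$. In both cases
\[
\frac{\log r_n}{\Lambda(r_n)}\le4(t_{n-1}-t_n)+(2/3)^n,
\]
and the right-hand side is summable.

(ii) Assume \eqref{e:sum}. Put $L=k+4$, $\sigma_n=4L\log r_n/\Lambda(r_n)$ and
\[
S_n=\{v\in C: q(v)=r_n^{-2L},\ |v|\le r_n^{2-2L}\}.
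\]
We claim that, for all large $n$ and all $v\in S_{n+1}$, there are $\tau\le\sigma_n$ and $v'\in S_n$ with $v'\preceq\Psi_\tau(v)$.

Write $r=r_n$. For large $n$ we have $\sigma_n<1$ and $\Lambda(r)=\lambda(r)$. The given vector satisfies $q(v)=r^{-3L}$ and $|v|\le r^{3-3L}$. Consider the mechanism
\[
F_r(u)=H(u)+\int_G\big(1-e^{-\ip{\xi^{(r)}}u}\big)\mu(d\xi)\preceq F(u).
\]
Let $u$ solve $\dot u=F_r(u)$ with $u(0)=v$. Then $u(t)\preceq\Psi_t(v)$ by Lemma \ref{l:flow}. Set
\[
\tau=1\wedge\inf\{t:q(u(t))=r^{-2L}\}.
\]
For $\xi\in G$ we have $\xi^{(r)}\preceq cr\,y_0$. Thus $\ip{\xi^{(r)}}{u}\le cr^{1-2L}$ on $[0,\tau]$, and \eqref{e:voc}, applied to $F_r$, gives
\begin{equation}\label{e:size}
|u(t)|\le c\,(r^{3-3L}+r^{1-2L})\le cr^{1-2L},\qquad t\le\tau .
\end{equation}
Now let $z=\ip{y_r}u$. The measure $\mu_{y_r}$ is carried by $G$ and has mass at most $c$. Using $1-e^{-s}\ge s-s^2$, the bound $|Bu-H(u)|\le c|u|^2$ and \eqref{e:size}, we obtain
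\[
\dot z\ge\Lambda(r)z-cr^{2-4L}\qquad\text{on }[0,\tau].
\]
By \eqref{e:perron} and $\Lambda(r)\le cr$, we have $z(0)\ge c^{-1}r^{-k-3L}=c^{-1}r^{4-4L}$. So, for large $n$,
\[
1\ge cr^{-2L}\ge z(\tau)\ge\big(z(0)-cr^{2-4L}\big)e^{\Lambda(r)\tau}\ge r^{-4L}e^{\Lambda(r)\tau}.
\]
Therefore $\tau\le\sigma_n<1$ and $q(u(\tau))=r^{-2L}$. In view of \eqref{e:size}, $v'=u(\tau)$ lies in $S_n$ for large $n$. This proves the claim.

Given $t>0$, choose a large $n_0$ with $\sum_{n\ge n_0}\sigma_n\le t$. For large $n$, the vector $v_n=r_n^{-2L}w/q(w)$ belongs to $S_n$. Iterating the claim and using Lemma \ref{l:flow}(i) and (iii), we get
\[
\max_{s\le t}q(\Psi_s(v_n))\ge r_{n_0}^{-2L}.
\]
As $n\to\infty$, $\Psi_s(v_n)\to\bar v(s)$ uniformly on $[0,t]$. Since $\bar v$ is increasing, $q(\bar v(t))>0$.
\end{proof}

To remove a non-explosive face, we restrict the mechanism to its annihilator.

\begin{lemma}\label{l:restr}
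Let $G$ be an invariant face, $C'=C\cap G^\perp$ and $E'=\spn C'$. Then $F$ restricts to a mechanism on $C'\subset E'$. Its data are the restrictions of $H$ and $B$, and the image of $\mu|_{K\setminus G}$ under $\xi\mapsto\xi|_{E'}$.
\end{lemma}

\begin{proof}
The measure $\mu|_{K\setminus G}$ takes values in $C'$, and the points $\xi\in G$ do not contribute to $F$ on $C'$. Since $e^{tB^*}$ preserves $G$, the semigroup $e^{tB}$ preserves the face $C'$ of $C$. Hence $BE'\subset E'$.

Let $\Psi^H$ be the family of largest solutions for the mechanism $H$. For $v\in C'$, \eqref{e:voc} gives $0\preceq\Psi^H_t(v)\preceq e^{tB}v$, so $\Psi_t^H(v)\in C'$. Thus $H(v)\in E'$ and $Bv-H(v)\in C\cap E'=C'$.

Finally, let $v\preceq v'$ in $C'$, and let $\ell$ be an element of the dual cone of $C'$ with $\ell(v)=\ell(v')$. Then $\Psi^H_t(v')-\Psi^H_t(v)\in C\cap E'=C'$. Applying $\ell$ and differentiating at $t=0$ shows that $H$ is qmi on $C'$.
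\end{proof}

This leads to the following \emph{reduction}. If the current mechanism has a minimal face $G$ that is not explosive, replace it by its restriction to $C\cap G^\perp$. Stop when the cone is $\{0\}$ or all minimal faces are explosive. Each step lowers the dimension, so there are at most $\dim E$ steps. We denote the final cone by $C_\ex$. Note that the reduction uses only the linear map $B$ and the measure $\mu$.

\begin{theorem}\label{t:ode}
For every $t>0$, $\bar v(t)$ lies in the relative interior of $C_\ex$. In particular, $C_\ex$ does not depend on the choices made in the reduction, and the following are equivalent:
\begin{enumerate}
\item zero is the only solution of \eqref{e:ode} starting at zero;
\item $C_\ex=\{0\}$;
\item no explosive face occurs in the reduction.
\end{enumerate}
\end{theorem}

\begin{proof}
Every solution starting at zero is dominated by $\bar v$. By Proposition \ref{p:key}(i), a step of the reduction therefore does not change the set of these solutions. For the first assertion we may thus assume that $C=C_\ex\ne\{0\}$.

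Suppose that $\ip y{\bar v(2t)}=0$ for some $t>0$ and some nonzero $y\in K$. The mechanism
\[
\widetilde F(v)=H(v)+\int_K\big(1-e^{-\ip{\xi^{(1)}}v}\big)\mu(d\xi)
\]
satisfies $\widetilde F\preceq F$ and $\widetilde F(v)=A(1)^*v+O(|v|^2)$. Denote its largest solutions by $\widetilde\Psi$. By Lemma \ref{l:flow},
\[
0\preceq\widetilde\Psi_s(\varepsilon\bar v(t))\preceq\Psi_s(\bar v(t))\preceq\bar v(2t),\qquad s\le t,\ 0<\varepsilon\le1 .
\]
Hence $y$ annihilates $\widetilde\Psi_s(\varepsilon\bar v(t))/\varepsilon$, which by Gronwall's lemma tends to $e^{sA(1)^*}\bar v(t)$ as $\varepsilon\downarrow0$. So $\ip{e^{sA(1)}y}{\bar v(t)}=0$ for $s\le t$, and by analyticity for all $s$.

Lemma \ref{l:perron}(i), with $G=K$ and $\ell=\bar v(t)$, now gives a nonzero invariant face that annihilates $\bar v(t)$. It contains a minimal face, which is explosive by assumption. This contradicts Proposition \ref{p:key}(ii) and proves the first assertion.

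The equivalence of (i) and (ii) follows. Clearly (iii) implies (ii), and (i) implies (iii) by Proposition \ref{p:key}(ii).
\end{proof}

We now specialize to $D=\R_+^m\times\R^{d-m}$. Let $(\alpha,\beta,\gamma,\kappa)$ be admissible parameters in the sense of \cite{DFS}, written as in \cite[Definition 2.1]{MMS}. Here $\gamma$ describes killing, and
\[
(b,a,\kappa)(x)=(\beta_0,\alpha_0,\kappa_0)+\sum_{j=1}^dx_j(\beta_j,\alpha_j,\kappa_j).
\]
The measures $\kappa_j$ are carried by $D$. For $j>m$, $\alpha_j$, $\kappa_j$ and $\beta_j^1,\dots,\beta_j^m$ vanish. For $0\le j\le m$ and $1\le k\le m$ with $k\ne j$, one has $\alpha_j^{kk}=0$ and $\beta_j^k\ge\int h_k\,d\kappa_j$. In particular, (A1) and (A2) hold.

For $0\le j\le m$ and $1\le k\le m$ put
\begin{equation}\label{e:betar}
\beta_j^k(r)=\beta_j^k+\int_1^r\kappa_j(\xi_k>z)\,dz ,
\end{equation}
and write $j\to k$ if $j\neq k$ and $\beta_j^k>0$. A \emph{class} is a strongly connected component $S\subset\{1,\dots,m\}$ of this graph; it may consist of a single type. Let $\lambda_S(r)$ be the largest real eigenvalue of $(\beta_j^k(r))_{j,k\in S}$. We call $S$ \emph{explosive} if
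\begin{equation}\label{e:class}
\int_1^\infty\frac{dr}{r\,(1\vee\lambda_S(r))}<\infty.
\end{equation}
Let $J\subset\{0,\dots,m\}$ be the set of types that belong to an explosive class or from which a path leads to one.

\begin{corollary}\label{c:cons}
On $D=\R_+^m\times\R^{d-m}$, with the convention $x_0=1$,
\begin{equation}\label{e:Cex}
C_\ex=\Big\{x\mapsto\sum_{j\in J}v_jx_j:\ v_j\ge0\Big\}.
\end{equation}
The affine Markov process with parameters $(\alpha,\beta,\gamma,\kappa)$ is conservative if and only if $\gamma=0$ and no class is explosive.
\end{corollary}

\begin{proof}
The cone $C$ consists of the functions $\sum_{j=0}^mv_jx_j$ with $v\in\R_+^{1+m}$, and the faces of $K=\R_+^{1+m}$ correspond to sets of types. For $j\ne k$ and $k\ge1$, $\beta_j^k$ is the sum of the nonnegative numbers $\beta_j^k-\int_{U^c}h_k\,d\kappa_j$ and $\int_{U^c}h_k\,d\kappa_j$. By \eqref{e:data}, a face is therefore invariant if and only if no arrow leaves the corresponding set.

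For the coordinatewise cutoff and $k\ge1$, the $k$-th coordinate of $A(r)e_j$ is
\[
\beta_j^k+\int_{U^c}(\xi_k\wedge r-\xi_k\wedge1)\,\kappa_j(d\xi)=\beta_j^k(r),
\]
and its zeroth coordinate vanishes. So the minimal faces are the classes that no arrow leaves, together with $\{0\}$ if no arrow leaves it. The latter is never explosive. A step of the reduction deletes the corresponding types and leaves all other entries unchanged. Exactly the types in $J$ are never deleted, which is \eqref{e:Cex}.

By \cite[Theorem 3.4]{MMS}, the process is conservative if and only if $\gamma=0$ and the equations for $v_1,\dots,v_m$ in \eqref{e:ode} have no nontrivial nonnegative local solution starting at zero. (The unknown in \cite{MMS} is $-v$.) These equations do not involve $v_0$, and $\dot v_0$ is nonnegative and vanishes when $v_1=\dots=v_m=0$. The second assertion thus follows from Theorem \ref{t:ode}.
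\end{proof}

\begin{remark}\label{r:cycles}
\begin{enumerate}
\item For $d=m$ and $\beta_0=0$, $\kappa_0=0$, Corollary \ref{c:cons} answers the question of \cite{CM,CL}. For $m=1$ it is Grey's test, expressed through the jump measure; compare the criterion of Schuh and Doney \cite{Do} for discrete states.
\item Only the one-dimensional marginals of the jump measures enter. The diffusion coefficients and the dependence between the components of a jump play no role.
\item No eigenvalue has to be computed. Put $T_{jk}(r)=1+\int_1^r\kappa_j(\xi_k>z)\,dz$. In \eqref{e:class}, $1\vee\lambda_S(r)$ may be replaced by
\[
\max\big(T_{j_1j_2}(r)\,T_{j_2j_3}(r)\cdots T_{j_lj_1}(r)\big)^{1/l},
\]
where the maximum is over the single types in $S$ (for $l=1$) and the cycles $j_1\to\dots\to j_l\to j_1$ of distinct types in $S$. Indeed, after a multiple of the identity is added, the entries of $(\beta_j^k(r))$ are comparable to $T_{jk}(r)$ on the diagonal and on arrows, and vanish elsewhere. The spectral radius of a nonnegative matrix of order $|S|$ lies between its largest geometric cycle mean and $|S|$ times that mean, cf.\ \cite{Fr}.
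\item In particular, if $T_{jk}(r)\asymp(\log r)^{p_{jk}}$, then $S$ is explosive if and only if the average of the $p_{jk}$ along some cycle or loop in $S$ exceeds one.
\end{enumerate}
\end{remark}

In general, the maximum in Remark \ref{r:cycles}(iii) cannot be taken outside the integral. The next example shows this. It also shows that an arbitrarily small linear drift can destroy conservativeness, which cannot happen for $m=1$.

\begin{example}\label{x:coupling}
Let $d=m=2$, $s_n=2^{n^2}$, $z_n=e^{s_n}$ and
\[
\kappa_j=\sum_{n\ge1,\ n\equiv j\ (\mathrm{mod}\ 2)}\frac{s_{n+2}}{z_n}\,\delta_{z_ne_j},\qquad j=1,2 .
\]
Let $\beta_1,\beta_2\in\R^2$ satisfy $\beta_1^2,\beta_2^1\ge0$, and let all other parameters vanish. For $n\equiv j$ we have
\[
T_{jj}(e^s)\ge s_{n+2}/2\quad\text{if }s\ge s_n,\qquad T_{jj}(e^s)\le cs_{n+2}\quad\text{if }s\le s_{n+2}/2 .
\]
By the upper bound, each interval $[s_n,s_{n+2}/2]$ with $n\equiv j$ contributes at least a fixed amount to $\int ds/T_{jj}(e^s)$. Hence this integral diverges for $j=1,2$. By the lower bound,
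\[
\int_{s_1}^\infty\frac{ds}{T_{11}(e^s)\vee T_{22}(e^s)}\le\sum_n\frac{2s_{n+1}}{s_{n+2}}<\infty .
\]
So the process is conservative if and only if $\beta_1^2\beta_2^1=0$. When both coefficients are positive it explodes, although the integral diverges for each individual loop and cycle.
\end{example}

\section{Exponentially affine martingales}\label{s:mart}
We return to an affine process $(X,\PP_x)_{x\in D}$ on a general closed convex set $D$. Let $X^c$ be its continuous martingale part, $\mu^X$ its jump measure and $\nu^X$ the compensator of $\mu^X$. Fix $\theta\in\R^d$ and a Borel function $Y:\R^d\to\R_+$ such that
\begin{equation}\label{e:rho}
\rho(x):=\ip\theta{a(x)\theta}+\int\big(\sqrt{Y(\xi)}-1\big)^2\kappa(x,d\xi)<\infty,\qquad x\in D.
\end{equation}
We consider the nonnegative local martingale
\begin{equation}\label{e:M}
M=\SE(N),\qquad N=\ip\theta{X^c}+(Y-1)*(\mu^X-\nu^X).
\end{equation}
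This covers both kinds of exponentials. If $X^i$ is a local martingale with jumps at least $-1$ for all initial states, then $\theta=e_i$ and $Y=(1+\xi_i)^+$ give $M=\SE(X^i)$. The choice $Y=e^{\ip\theta\xi}$ gives the exponentially compensated version of $\exp\ip\theta{X-X_0}$.

We first check that the Girsanov-transformed triplet defines a mechanism. We then express $\EE_x(M_T)$ through its largest solution and apply Theorem \ref{t:ode}. This does not require the existence of a process with the transformed triplet.

\begin{lemma}\label{l:star}
The triplet
\[
b^\star=b+a\theta+\int h(\xi)(Y(\xi)-1)\kappa(\cdot,d\xi),\qquad a^\star=a,\qquad\kappa^\star=Y\kappa
\]
is well defined, affine and admissible.
\end{lemma}

\begin{proof}
We have $Y\le2+2(\sqrt Y-1)^2$ and $|Y-1|\le(\sqrt Y-1)^2+2|\sqrt Y-1|$. So $\kappa^\star(x,\cdot)$ is a L\'evy measure, and $|h||Y-1|$ is $\kappa(x,\cdot)$-integrable by the Cauchy--Schwarz inequality. By Lemma \ref{l:adm}, the original triplet is admissible. Condition (A1) is inherited. In (A2), the difference of the two sides does not change, because $a(x)\nabla g=0$.
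\end{proof}

We mark all objects associated with this triplet by a star. Recall that $w$ is an interior point of $C$, and put $\tau_n=\inf\{t:w(X_t)>n\}$. The following lemma is in the spirit of the criteria of \cite{LM}.

\begin{lemma}\label{l:ui}
For all $x$, $n$ and $T$, we have $\EE_x(\sup_{t\le T\wedge\tau_n}M_t)<\infty$.
\end{lemma}

\begin{proof}
Since $\rho\in C$, we have $\rho\preceq cw$, so $\rho(X_-)$ is bounded up to $\tau_n$. Write $N=N'+N''$ with $N''=(Y-1)1_{\{Y>2\}}*(\mu^X-\nu^X)$, and note that
\[
(Y-1)^21_{\{Y\le2\}}+(Y-1)1_{\{Y>2\}}\le6(\sqrt Y-1)^2 .
\]
Up to $\tau_n$, both $\langle N'\rangle$ and the compensator of the variation of $N''$ therefore have bounded Lebesgue densities.

Let $\sigma\le\tau_n$ be a stopping time for which $m(t)=\EE_x(\sup_{u\le t\wedge\sigma}M_u)$ is finite. From $dM=M_-dN$ and Lenglart's inequality $\EE\sup|L|\le3\EE\langle L\rangle_\infty^{1/2}$ for locally square-integrable martingales $L$ with $L_0=0$, we get
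\[
m(t+s)\le m(t)+c(\sqrt s+s)\,m(t+s),
\]
with $c$ independent of $\sigma$. Fixing $s$ with $c(\sqrt s+s)\le1/2$ yields $m(T)\le2^{\lceil T/s\rceil}$. Every local martingale locally has an integrable supremum, so the assertion follows by monotone convergence.
\end{proof}

The next formula is the affine form of the link between loss of mass and explosion, cf.\ \cite{CFY,MMS}. For ordinary exponentials it corresponds to the transform formula of \cite{KM}.

\begin{proposition}\label{p:mass}
For all $x\in D$ and $T\ge0$, we have $\EE_x(M_T)=\exp(-\bar v^\star(T)(x))$.
\end{proposition}

\begin{proof}
Fix $\delta>0$. For $t\le T$ put $f_t=\Psi^\star_{T-t}(\delta w)$ and $Z_t=e^{-f_t(X_t)}\in(0,1]$. By \eqref{e:ito}, $Z$ has drift rate $Z_-(F^\star-F)(f_t)(X_-)$, where
\[
(F^\star-F)(f)=\ip{\nabla f}{a\theta}+\int\big(1-e^{-\ip{\nabla f}\xi}\big)(Y(\xi)-1)\kappa(\cdot,d\xi).
\]
By \eqref{e:M}, the compensator of $[M,Z]$ has density $-M_-Z_-(F^\star-F)(f_t)(X_-)$. Integration by parts shows that $MZ$ is a local martingale on $[0,T]$. By Lemma \ref{l:ui} it is a martingale when stopped at $\tau_n$, so
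\[
Z_0=\EE_x\big(M_TZ_T1_{\{\tau_n>T\}}\big)+\EE_x\big(M_{\tau_n}Z_{\tau_n}1_{\{\tau_n\le T\}}\big).
\]
By Lemma \ref{l:flow}(ii), $f_t\succeq\varepsilon w$ on $[0,T]$ for some $\varepsilon>0$. As $M$ is a supermartingale, the last expectation is at most $e^{-\varepsilon n}$. Since $\tau_n\uparrow\infty$, we obtain
\[
\EE_x\big(M_Te^{-\delta w(X_T)}\big)=\exp\big(-\Psi_T^\star(\delta w)(x)\big).
\]
Now let $\delta\downarrow0$.
\end{proof}

We arrive at the main result. In it, $C^\star_\ex$ is the cone of affine functions obtained by applying the reduction of Section \ref{s:cons}, that is, the integral test \eqref{e:test}, to the data \eqref{e:data} of the triplet $(b^\star,a,\kappa^\star)$.

\begin{theorem}\label{t:main}
Let $X$ be an affine process on a closed convex set $D$ with nonempty interior, and let $M$ be given by \eqref{e:rho} and \eqref{e:M}. For every $x\in D$, the following are equivalent:
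\begin{enumerate}
\item $M$ is a true $\PP_x$-martingale;
\item $M$ is a true $\PP_x$-martingale on $[0,T]$ for some $T>0$;
\item $f(x)=0$ for all $f\in C^\star_\ex$.
\end{enumerate}
These statements hold for all $x\in D$ if and only if they hold for one interior point. This is the case if and only if
\[
\int_1^\infty\frac{dr}{r\,(1\vee\lambda^\star_G(r))}=\infty
\]
for every minimal face $G$ that occurs in the reduction.
\end{theorem}

\begin{proof}
The supermartingale $M$ is a martingale on $[0,T]$ if and only if $\EE_x(M_T)=1$. By Proposition \ref{p:mass}, this means $\bar v^\star(T)(x)=0$. By Theorem \ref{t:ode}, $\bar v^\star(T)$ lies in the relative interior of $C_\ex^\star$ for $T>0$. It therefore vanishes at $x$ if and only if (iii) holds, and (iii) does not involve $T$.

A function in $C$ that vanishes at an interior point of $D$ is zero. So for interior points (iii) means $C_\ex^\star=\{0\}$, and the last assertion follows from Theorem \ref{t:ode}.
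\end{proof}

In the setting of \cite[Theorem 4.4]{MMS}, the result reads as follows.

\begin{corollary}\label{c:main}
Let $X$ be a conservative affine process on $\R_+^m\times\R^{d-m}$ with parameters $(\alpha,\beta,0,\kappa)$, and let $1\le i\le d$. Suppose that for $0\le j\le d$,
\[
\kappa_j(\xi_i<-1)=0,\qquad\int_{\{|\xi_i|>1\}}|\xi_i|\,d\kappa_j<\infty,\qquad\beta_j^i+\int(\xi_i-h_i(\xi))\,d\kappa_j=0 .
\]
Form the graph and the matrices \eqref{e:betar} from
\[
\beta_j^\star=\beta_j+\alpha_j^{\cdot i}+\int\xi_ih(\xi)\,\kappa_j(d\xi),\qquad\kappa_j^\star=(1+\xi_i)\kappa_j .
\]
Then $\SE(X^i)$ is a true $\PP_x$-martingale if and only if no class satisfying \eqref{e:class} can be reached from the set $\{0\}\cup\{1\le j\le m:x_j>0\}$ by a path of length zero or more. It is a true martingale for all $x$ if and only if no class satisfies \eqref{e:class}.
\end{corollary}

\begin{proof}
The assumptions give \eqref{e:rho} and $N=X^i-X_0^i$ for $\theta=e_i$ and $Y=(1+\xi_i)^+$. Now combine Theorem \ref{t:main} with \eqref{e:Cex}.
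\end{proof}

\begin{remark}
\begin{enumerate}
\item By \cite[Lemmas 4.1 and 4.2]{MMS}, the assumptions of Corollary \ref{c:main} say precisely that $\SE(X^i)$ is a nonnegative local martingale for all $x$.
\item The moment condition of \cite[Corollary 3.9]{KMK} corresponds to the case where the matrices $(\beta_j^{\star k}(r))_{1\le j,k\le m}$ stay bounded as $r\to\infty$.
\item By Theorem \ref{t:main}, the initial states for which $M$ is a martingale form a face of $D$, possibly empty. From any other state, $M$ is a strict local martingale on every interval $[0,T]$.
\end{enumerate}
\end{remark}

We close with two examples. The first transfers Example \ref{x:coupling} to martingales. The second shows how the test works on a cone that is not polyhedral.

\begin{example}
On $D=\R_+^2$, let $\theta=0$ and $Y=1+|\xi_1|+|\xi_2|$. Take the parameters of Example \ref{x:coupling}, but divide the jump measures by $Y$. They then have finite first moments, so $X$ is conservative. The transformed jump measures are those of Example \ref{x:coupling}, and the off-diagonal drift coefficients are unchanged. Hence $M$ is a true martingale for all $x$ if $\beta_1^2\beta_2^1=0$. Otherwise it is a strict local martingale for all $x\ne0$, however small these coefficients are.
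\end{example}

\begin{example}
Let $D$ be the cone of positive semidefinite $2\times2$ matrices, with matrix units $E_{jk}$, and let $p>0$. Between jumps, $X$ follows $\dot x=E_{12}x+xE_{21}$, that is,
\[
\dot x_{11}=2x_{12},\qquad\dot x_{12}=x_{22},\qquad\dot x_{22}=0 .
\]
It jumps by $zE_{22}$, $z>2$, at rate $x_{11}z^{-3}(\log z)^{p-1}dz$. The jump sizes have finite mean, so $X$ does not explode. Take $\theta=0$ and $Y=1+|\xi_{22}|$.

Here $K=\R_+\times D$, and the face $\R_+\times\{0\}$ is minimal and not explosive. The only ray of $D$ preserved by the drift is spanned by $E_{11}$, and the jumps lead out of it. So $G=\{0\}\times D$ is minimal as well. On its span,
\[
A^\star(r)(x_{11},x_{12},x_{22})=(2x_{12},\,x_{22},\,T(r)x_{11}),
\]
where
\[
T(r)=\int_2^\infty(z\wedge r)(1+z)z^{-3}(\log z)^{p-1}dz\asymp(\log r)^p .
\]
Thus $\lambda_G^\star(r)=(2T(r))^{1/3}$. For $x\ne0$, $M$ is a true $\PP_x$-martingale if and only if $p\le3$. The one-dimensional model with the same jump sizes has the threshold $p\le1$. Roots of this kind are familiar from the generalized Osgood condition for scalar Volterra equations, cf.\ \cite{MO}.
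\end{example}

\appendix
\section{Comparison results for mechanisms}\label{s:app}
Let $C\subset E$ be a proper cone with interior $C^\circ$. We use two known results. The first is due to Schneider and Vidyasagar \cite{SV}.

\begin{lemma}\label{l:SV}
A linear map $A$ is qmi on $C$ if and only if $e^{tA}C\subset C$ for all $t\ge0$. In this case, the largest real part of an eigenvalue of $A$ is itself an eigenvalue, with an eigenvector in $C$.
\end{lemma}

The second is \cite[Proposition A.2]{MMS}, applied to the ordering cones $C$ and $-C$. It builds on \cite{Vo}.

\begin{lemma}\label{l:comp}
Let $F:C\to E$ be qmi, and locally Lipschitz on $C^\circ$. Let $u,v:[0,T)\to C$ be $C^1$ curves, one of which stays in $C^\circ$. If $u(0)\preceq v(0)$ and $\dot u-F(u)\preceq\dot v-F(v)$, then $u\preceq v$.
\end{lemma}

From these we obtain the properties of the largest solution used above. Its construction by approximation from the interior follows \cite[Section 6]{DFS} and \cite[Proposition 3.3]{MMS}.

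\begin{lemma}\label{l:flow}
Let $F$ be a mechanism and $w\in C^\circ$. Then $e^{tB}C\subset C$ for $t\ge0$, and every solution $u$ of \eqref{e:ode} satisfies
\begin{equation}\label{e:voc}
0\preceq u(t)\preceq e^{tB}u(0)+\int_0^te^{(t-s)B}(F-H)(u(s))\,ds .
\end{equation}
For each $v\in C$ there is a global solution $t\mapsto\Psi_t(v)$ starting at $v$ with the following properties.
\begin{enumerate}
\item If $u$ is a $C^1$ curve in $C$ with $\dot u\preceq F(u)$ and $u(0)\preceq v$, then $u(t)\preceq\Psi_t(v)$.
\item If $v\in C^\circ$, then $\Psi_t(v)\in C^\circ$ for all $t$. For all $v\in C$, $\Psi_t(v+\delta w)\to\Psi_t(v)$ locally uniformly in $t$ as $\delta\downarrow0$.
\item $\Psi_s(\Psi_t(v))\preceq\Psi_{s+t}(v)$, and $t\mapsto\Psi_t(0)$ is increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\in C$, $y\in K$ and $\ip yv=0$, then $\ip y{Bv}\ge\ip y{H(v)}\ge\ip y{H(0)}=0$. So $B$ is qmi, and $e^{tB}$ preserves $C$ by Lemma \ref{l:SV}. Variation of constants and $H\preceq B$ give \eqref{e:voc}. Since $0\preceq F-H\preceq\mu(K)$, solutions are bounded on bounded time intervals.

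The map $F-H$ is increasing, continuous on $C$ and locally Lipschitz on $C^\circ$. Hence Lemma \ref{l:comp} applies to $F$. Moreover, $F(\varepsilon w)\succeq H(\varepsilon w)\succeq-c\varepsilon w$ for $0<\varepsilon\le1$. For $v\in C^\circ$, the unique local solution therefore dominates $\varepsilon e^{-ct}w$ for small $\varepsilon$. It is thus global and stays in $C^\circ$, and we call it $\Psi_t(v)$.

For any $v\in C$, the solutions $\Psi_t(v+\delta w)$ decrease as $\delta\downarrow0$ and are locally equicontinuous. They converge locally uniformly to a solution $\Psi_t(v)$, which agrees with the previous one if $v\in C^\circ$. This proves (ii). Assertion (i) follows by comparing $u$ with $\Psi_t(v+\delta w)$.

For (iii), apply (i) to the concatenation of $(\Psi_u(v))_{u\le t}$ with $s\mapsto\Psi_s(\Psi_t(v))$, and to the solution $t\mapsto\Psi_{(t-s)^+}(0)$.
\end{proof}

\end{document}
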